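# Bump regime and Thouless time of stroboscopically driven bosons: rigorous bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral form factor (SFF) of a chaotic many-body system shows a "bump" before it joins the random-matrix ramp at the Thouless time $t_{\rm Th}$. For stroboscopically driven Bose-Hubbard lattices, the dependence of $t_{\rm Th}$ on atom number $N$ and lattice size $L$ has been estimated only from small simulations. We prove two bounds for these models, with the SFF averaged over the disorder and over an arbitrarily narrow fixed interval of interaction strengths. (i) For fixed $L\ge3$ and any driving period, the bump reaches the height of the plateau up to logarithms. Hence $t_{\rm Th}=N^{L-1-o(1)}$, the same exponent as the Heisenberg time. Without the interaction average, this exponent is attained along a sequence of $N$ for almost every interaction. (ii) For every $p$, a sufficiently high but fixed driving frequency gives $t_{\rm Th}\ge N^p$ at any fixed filling, so the diffusive law $t_{\rm Th}\sim L^2$ fails. Both bounds originate in self-trapped Fock states, whose contribution we isolate by analytic continuation in the interaction strength.

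## I. Introduction

Agreement of spectral correlations with random matrix theory (RMT) is the standard criterion for quantum chaos [1]. In many-body systems the SFF follows RMT only after a Thouless time that grows with the system [2]. Cold atoms offer a way to reach this time in the laboratory, and they have two independent size parameters, $N$ and $L$.

Dağ, Mistakidis, Chan and Sadeghpour [3] found a bump numerically in driven Bose-Hubbard (BH) chains. For spinless bosons on five sites with $N\le13$, they fitted $t_{\rm Th}\propto N^{2.16}$ for one protocol and $N^4$ for another. At unit filling their three-step protocol gave nearly linear growth. They proposed a power-law shape for the bump and left the function $t_{\rm Th}(N,L)$ as an open problem.

Analytical results concern other models. Number-conserving circuits give $t_{\rm Th}\sim L^2$ at large local dimension [4]. Within the random phase approximation [5], kicked bosonic chains give $t_{\rm Th}\sim L^2$ independently of $N$ [6], and this approximation has since been extended to all Dyson classes [7]. Exact ramps are known for dual-unitary systems [8] and for a specially constructed static Hamiltonian [9]. We know of no rigorous bound on the Thouless time of the protocols of Ref. [3].

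Here we determine the exponent of $t_{\rm Th}$ in the dense limit of the spinless model. It equals $L-1$ for all of these protocols. We also show that at high frequency the thermodynamic limit is slower than diffusive. No random phase approximation or numerical input is used.

The physical ingredients are familiar: self-trapping [10], dynamical localization [11], and its BH versions, established asymptotically at high density [12] and studied under driving in Refs. [13,14]. Nearly decoupled sectors are also expected to enhance the SFF [15]. The difficulty is that the SFF squares a sum of amplitudes, so the uncontrolled bulk of the spectrum could cancel the trapped states. We exclude this with a complex deformation that singles out one Fock state. We return to real couplings by subharmonicity, an idea Herman used to bound Lyapunov exponents [16].

Sections II and III define the SFF and the models. Section IV gives the results, Sec. V an experimental test, and Sec. VI the conclusions. The proofs are completed in three Supplementary Notes.

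## II. Spectral form factor

For a Floquet operator $U$ on a space of dimension $D$, with interaction strength $u$, let

$$K_u(t)=\big\langle|\mathrm{Tr}\,U^t|^2\big\rangle\le D^2 ,\tag{1}$$

where the brackets average over disorder. The Heisenberg time is $t_{\rm H}=D$. Both the orthogonal and the unitary circular ensemble satisfy $K_{\rm RMT}(t)\le 2t$ for $1\le t\le t_{\rm H}$.

Fix any tolerance $\epsilon_0>0$. We define $t_{\rm Th}$ as the last time $t\le t_{\rm H}$ at which $|K-K_{\rm RMT}|>\epsilon_0K_{\rm RMT}$. This uses the error function of Ref. [3], with the usual requirement that the agreement persist [2,17]. Thus $t_{\rm Th}\le t_{\rm H}$ by definition, and our task is to prove lower bounds.

For a compact interval $I\subset(0,\infty)$ of nonzero length, define

$$\bar K(t)=\frac1{|I|}\int_IK_u(t)\,du,\qquad K^{\rm typ}(t)=\exp\Big[\frac1{|I|}\int_I\log K_u(t)\,du\Big].\tag{2}$$

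The first quantity describes shot-to-shot fluctuations of $u$, and we write $\bar t_{\rm Th}$ for its Thouless time. Jensen's inequality gives $\bar K\ge K^{\rm typ}$, so we bound $K^{\rm typ}$.

## III. Models

We place $N$ bosons on a graph with $L$ sites, so that $D=\binom{N+L-1}{N}$. The Hamiltonian is

$$H(u,\mu)=J\sum_{\langle rs\rangle}(b_r^\dagger b_s+{\rm h.c.})+\frac u2\sum_r\hat n_r(\hat n_r-1)+\sum_r\mu_r\hat n_r .\tag{3}$$

One period consists of $M$ steps,

$$U(u,\mu)=\prod_{j=1}^M\Phi_j\,e^{-i\tau_jH(u,\mu^{(j)})},\qquad T=\sum_j\tau_j .\tag{4}$$

The potentials $\mu_r^{(j)}$ are independent and uniform on $[-W,W]$. Each $\Phi_j$ is a unitary that is diagonal in the Fock basis and independent of $u$ and $\mu$. The parameters $J$, $W>0$, $\tau_j>0$ and $M$ are fixed as $N\to\infty$.

Equation (4) contains the spinless protocols of Ref. [3].

- The two-step protocol has $M=1$ and an interaction pulse
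$$\Phi=\exp\Big[-i\tau'\frac{u'}2\sum_r\hat n_r(\hat n_r-1)\Big].\tag{5}$$
- The three-step protocol has $M=2$ if its outer steps have independent disorder. If they share the disorder, it is unitarily equivalent to $M=1$.
- The multi-quench ("VE") protocol has $\Phi_j=1$.

In all of them the interaction stays on while the atoms tunnel. This distinguishes them from the kicked model of Ref. [6], to which our theorems do not apply.

## IV. Bump regime and Thouless time

Both results use Fock states with strongly unequal occupations. Choose $\ell$ sites, labelled $1,\dots,\ell$, and leave any others empty. Given $R\ge1$ and $\rho\le1/(8R)$, call $n$ *hierarchical* if

$$\tfrac12\rho^{r-1}N\le n_r\le\rho^{r-1}N\quad(2\le r\le\ell),\qquad n_1=N-\sum_{r\ge2}n_r .\tag{6}$$

For the values of $\rho$ used below there are at least $c\rho^{\ell^2}N^{\ell-1}$ such states, and each has $n_{r+1}\le2\rho n_r$. For any nonzero $\delta\in\mathbb Z^\ell$ with $|\delta|_1\le2R$, the first nonzero term of $n\cdot\delta$ dominates the sum. Therefore

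$$|n\cdot\delta|\ge n_\ell/2 .\tag{7}$$

Every small rearrangement of the atoms thus costs a large interaction energy. Throughout, $c$ and $C$ denote positive constants independent of $N$ and $t$.

### A. Dependence on atom number

**Theorem 1.** Fix any graph with $L\ge3$ sites, any protocol (4), an interval $I$ and $p>1$. There is a constant $C$, depending only on $L$ and $M$, such that for all large $N$

$$K^{\rm typ}(t)\ge\frac{D}{(\log N)^C}\qquad\text{for}\quad N(\log N)^C\le t\le N^p .\tag{8}$$

The proof is in Notes 1 and 2. It needs no strong disorder, weak tunneling or high frequency.

**Corollary 1.** (a) For large $N$,

$$\frac{t_{\rm H}}{(\log N)^{C+1}}\le\bar t_{\rm Th}\le t_{\rm H},\qquad\text{and hence}\qquad\lim_{N\to\infty}\frac{\log\bar t_{\rm Th}}{\log N}=L-1 .\tag{9}$$

(b) For Lebesgue-almost every fixed $u>0$ and every $s<1$, the Thouless time of $K_u$ is at least $D^s$ on a set of atom numbers of positive upper density. In particular, $\limsup_N\log t_{\rm Th}/\log N=L-1$.

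*Proof.* Take $p=L$, and recall that $D$ is of order $N^{L-1}$.

(a) At $t=\lceil D/(\log N)^{C+1}\rceil$, Eq. (8) gives $\bar K(t)\ge\frac12t\log N$. This exceeds $(1+\epsilon_0)2t$ for large $N$.

(b) Fix $\frac12<s<s'<1$. The time $t_N=\lceil D^s\rceil$ lies in the window of Eq. (8). Let $f_N$ be the fraction of $u\in I$ with $K_u(t_N)\ge D^{s'}$. For these $u$, $t_{\rm Th}\ge t_N$ once $N$ is large. Equations (1) and (8) give

$$2f_N+s'(1-f_N)\ge1-o(1),$$

so $f_N\ge c_*-o(1)$ with $c_*=(1-s')/(2-s')$.

Let $d(u)$ be the upper density of those $N$ for which $K_u(t_N)\ge D^{s'}$. By the reverse Fatou lemma, the mean of $d$ over every interval $I$ is at least $c_*$. Lebesgue's differentiation theorem then gives $d(u)\ge c_*$ almost everywhere. Finally, let $s\to1$ along a sequence. ∎

The pulse (5) depends only on the product $u'\tau'$. By Fubini's theorem, part (b) therefore also holds with $u'=u$ for almost every pair $(u,\tau')$.

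On five sites the asymptotic exponent is thus $4$ for every protocol. The fitted exponent $2.16$ of Ref. [3], and its dependence on the protocol, cannot persist for generic interactions.

### B. Dependence on lattice size

**Theorem 2.** Fix an integer $p\ge5$, the parameters $J,W,I$, a pulse strength $u'\ge0$ and a maximal degree $z$. Let each $\Phi_j$ have the form (5) with duration $\tau_j'\ge0$. There exist $\tau_*>0$ and $L_0$ with the following property. If $\sum_j(\tau_j+\tau'_j)\le\tau_*$, then for all large $N$, on every graph of degree at most $z$ with $L_0\le L\le N^2$,

$$K^{\rm typ}(t)\ge cN^{16p+3}\qquad\text{for}\quad N^5\le t\le N^p .\tag{10}$$

Consequently $\bar t_{\rm Th}\ge N^p$.

The proof is in Notes 1 and 3. Neither $\tau_*$ nor $c$ depends on $N$ or $L$. At unit filling, for example, $\bar t_{\rm Th}\ge L^p$ in the thermodynamic limit of a fixed drive. The responsible states are a vanishing fraction of the Hilbert space, but they still outweigh a ramp of height $2t$.

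### C. Scaling function of the bump regime

For fixed $L$, Theorem 1 places a power law underneath the bump:

$$\frac{\bar K(t)}{K_{\rm RMT}(t)}\ge\frac{1}{2(\log N)^C}\Big(\frac{t}{t_{\rm H}}\Big)^{-1},\qquad N(\log N)^C\le t\le t_{\rm H}.\tag{11}$$

The relative height of the bump is therefore at least $N^{L-2-o(1)}$.

Reference [3] proposed the form $K/K_{\rm RMT}-1\approx\beta_0(t/t_{\rm Th})^\xi$. Suppose it describes $\bar K$ for $t\ge N^{3/2}$, with $\beta_0$ and $\xi<0$ independent of $N$. Comparing with Eq. (11) at $t=N^{3/2}$ forces $\xi\le-1$. The fitted exponents in Ref. [3], which lie between $-4$ and $-1.4$, obey this constraint.

## V. Experimental protocol

The trapped states can be detected without measuring the SFF.

**Corollary 2.** In the setting of Theorem 1, fix *any* $u>0$. There are at least $D/(\log N)^C$ Fock states $n$, each of which satisfies

$$|\langle n|U^t|n\rangle|^2\ge1-O\big((\log N)^{-4}\big)\qquad\text{for all }t\le N^p,\tag{12}$$

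with probability $1-O(1/\log N)$ over the disorder.

The proof is at the end of Note 2. To test this, one prepares a hierarchical state, applies the drive and counts the atoms on each site. Ergodic evolution would give a return probability of order $1/D$. The contrast with Eq. (12) is of order one, so neither a second copy nor a random initial state is needed.

## VI. Conclusions

We have proved that driven BH lattices have a bump, and that in the dense limit $t_{\rm Th}$ grows with the same exponent as $t_{\rm H}$. At high frequency and fixed filling, $t_{\rm Th}$ exceeds the diffusive scale by any prescribed power.

The results have the following limits.

- They are asymptotic, with unoptimized constants, and do not conflict with data at $N\le13$.
- Corollary 1(b) covers almost every $u$, but does not certify a particular value such as $u=J$.
- Theorem 2 needs both high frequency and the interaction average.
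- We make no claim about times $t\lesssim N$, the spinful models of Ref. [3], or the ergodicity of typical states.

In particular, an SFF filtered to exclude strongly imbalanced states may reach the ramp much earlier. Its Thouless time remains open.

## Supplementary Note 1: From trapped states to the spectral form factor

Fix a set $\mathcal X$ of $\ell$ sites and freeze the potentials on all other sites. Write $\theta=(\theta_r^{(j)})$ for the $M\ell$ remaining potentials, and $\Theta=\sum_j\tau_j\theta^{(j)}$. For a Fock state $n$ supported on $\mathcal X$, define

$$A_n=\sum_{r=1}^L(\hat n_r-n_r)^2,\qquad U_n(\theta,\lambda)=\prod_j\Phi_j\,e^{-i\tau_j[H(u_0,\theta^{(j)})+\lambda A_n]} .\tag{S1}$$

The operator $A_n$ annihilates $|n\rangle$. It is at least $2$ on the orthogonal complement, because $N$ is conserved. Expanding the square shows that a real $\lambda$ only changes the physical parameters:

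$$U_n(\theta,\lambda)=e^{-i\lambda T(|n|^2+N)}\,U(u_0+2\lambda,\ \theta-2\lambda n).\tag{S2}$$

Here the shift $-2\lambda n$ is applied in every step.

Call a set $\mathcal S$ of such Fock states *trapped* at $(u_0,\theta_0)$ with radius $\eta$ if the following holds. For each $n\in\mathcal S$ there are a real number $\varphi_n$ and a function $\sigma_n(\theta,\lambda)$, holomorphic for $|\theta-\theta_0|_\infty<2\eta$ and $|\lambda|<2\eta$, such that:

**(T1)** $\sup|\sigma_n|=o(\eta)$.

**(T2)** For real $\theta$ and ${\rm Im}\,\lambda\le0$ in this domain, some unit vector $\psi$ satisfies

$$\|(U_n-\zeta_n)\psi\|\le\beta:=N^{-4p},\qquad\zeta_n=e^{-i(\varphi_n+\Theta\cdot n+\sigma_n)} .\tag{S3}$$

All estimates refer to $N\to\infty$, uniformly in $u_0$, $n$ and the frozen potentials.

**Proposition.** Let $1/N\le\eta\le\min(1,W/4)$. Suppose that for every $u_0$ in a fixed neighborhood of $I$ there is a trapped set with at least $\mathcal N\ge1$ elements, at some $\theta_0\in[-W/2,W/2]^{M\ell}$. Then

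$$K^{\rm typ}(t)\ge c\,\eta^{M\ell}\mathcal N\qquad\text{for}\quad N(\log D)^3/\eta\le t\le N^p .\tag{S4}$$

*Proof.* By concavity of the logarithm, it suffices to work at fixed frozen potentials. Set

$$y=\frac{2\log D}{Tt},\qquad a=y\log D .$$

Let $\mathcal R$ be the rectangle $|{\rm Re}\,\lambda|\le a$, $-2y\le{\rm Im}\,\lambda\le0$. For large $N$ we have $2aN\le\eta$, and also $\beta\le t^{-4}$.

*Step 1: one eigenvalue dominates the trace.* Let $\theta$ be real with $|\theta-\theta_0|_\infty\le\eta$. For real $\lambda$, $U_n$ is unitary, so (T2) gives $|\log|\zeta_n||\le2\beta$. By (T1) and Cauchy's estimate, $\partial_\lambda\sigma_n=o(1)$. Hence

$$\big|\log|\zeta_n|\big|\le2\beta+o(1)\,|{\rm Im}\,\lambda|\qquad\text{on }\mathcal R .\tag{S5}$$

Now take ${\rm Im}\,\lambda\in\{-y,-2y\}$ and put $x=T|{\rm Im}\,\lambda|$. Then $2\log D/t\le x=o(1)$ and $|\log|\zeta_n||\le x/4$.

On the antisymmetric square of the Hilbert space, $A_n\otimes1+1\otimes A_n\ge2$. Step $j$ of the drive therefore contracts that space by $e^{-2\tau_j|{\rm Im}\lambda|}$, and

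$$\|U_n\|\le1,\qquad\|\wedge^2U_n\|\le e^{-2x}.\tag{S6}$$

Let $d$ be the compression of $U_n$ to $\psi^\perp$. Applying (S6) to $\psi\wedge v$ with $v\perp\psi$ gives $|\zeta_n|\,\|d\|\le e^{-2x}+\beta$. Thus $\|d\|\le e^{-3x/2}$.

The matrix $U'=U_n-(U_n-\zeta_n)|\psi\rangle\langle\psi|$ lies within $\beta$ of $U_n$. It is block triangular, with diagonal blocks $\zeta_n$ and $d$ and an off-diagonal block of norm at most one. On the circle $|z-\zeta_n|=t^{-2}$ we have $|z|-\|d\|\ge1/t$, so

$$\|(z-U')^{-1}\|\le3t^3<1/\beta .$$

No eigenvalue crosses this circle along the segment from $U'$ to $U_n$. Hence $U_n$ has an eigenvalue $z_1$ with $|z_1-\zeta_n|<t^{-2}$, and $|z_1|\ge e^{-x/2}$.

For every other eigenvalue $z_i$, the product $z_1z_i$ is an eigenvalue of $\wedge^2U_n$ (this is Weyl's argument [18]). By (S6), $|z_i/z_1|\le e^{-x}$. Since $De^{-xt}\le1/D$,

$$\zeta_n^{-t}\,{\rm Tr}\,U_n^t=1+O(1/t+1/D).\tag{S7}$$

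*Step 2: comparison with the SFF.* Let $w$ be a fixed smooth probability density on $[-1,1]^{M\ell}$, rescaled to the cube $|\theta-\theta_0|_\infty\le\eta$. Define the holomorphic function

$$G(\lambda)=\sum_{n\in\mathcal S}\int w(\theta)\,\zeta_n^{-t}\,{\rm Tr}\,U_n^t\;d\theta .$$

By (S7), $G=|\mathcal S|(1+o(1))$ at the center and on the bottom side of $\mathcal R$. By (S5), $|G|\le D^3$ throughout $\mathcal R$.

For real $\lambda$, substitute $\mu=\theta-2\lambda n$. This stays in $[-W,W]^{M\ell}$ because $2aN\le\eta$. Equation (S2) gives

$$G(\lambda)=\int{\rm Tr}\,U(u_0+2\lambda,\mu)^t\sum_nF_n(\mu)\,d\mu .$$

Up to a constant phase, $F_n(\mu)$ equals $w\,\zeta_n^{-t}$ evaluated at $\theta=\mu+2\lambda n$. By (S5), $\int|F_n|^2\le C\eta^{-M\ell}$.

For $n\ne m$, choose $r$ with $n_r\ne m_r$ and set $\mu_r^{(1)}=\eta v$. The oscillating factor in $F_n\overline{F_m}$ has the form $e^{it\eta f(v)}$ and modulus at most $2$. By (T1) and Cauchy's estimates,

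$$f'=\tau_1(n_r-m_r)+o(1),$$

and the higher derivatives of $f$ are $o(1)$. Since $t\eta\ge N$, integrating by parts $\ell$ times gives

$$\Big|\int F_n\overline{F_m}\,d\mu\Big|\le C\eta^{-M\ell}N^{-\ell}.$$

As $|\mathcal S|\le(N+1)^{\ell-1}$, it follows that $\int|\sum_nF_n|^2\le C\eta^{-M\ell}|\mathcal S|$. The Cauchy-Schwarz inequality now yields

$$K_{u_0+2\lambda}(t)\ge c\,\eta^{M\ell}\,|G(\lambda)|^2/|\mathcal S| .\tag{S8}$$

*Step 3: subharmonicity.* Consider the harmonic measure of $\partial\mathcal R$ seen from the center $-iy$. Let $q$ be the total mass of the two short sides. By symmetry, each long side has mass $(1-q)/2$. The function

$$\cosh\frac{\pi\,{\rm Re}\,\lambda}{4y}\,\cos\frac{\pi({\rm Im}\,\lambda+y)}{4y}$$

is harmonic, positive on $\mathcal R$, and equal to one at the center. Therefore $q\le\sqrt2/\cosh(\pi a/4y)\le3D^{-\pi/4}$.

Let $\omega$ be the normalized harmonic measure on the real side $[-a,a]$. It does not depend on $u_0$. Since $\log|G|$ is subharmonic,

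$$\log\frac{|\mathcal S|}2\le\frac{1-q}2\Big[\int\log|G|\,d\omega+\log(2|\mathcal S|)\Big]+3q\log D .$$

Because $q\log D\to0$, this gives $\int\log|G|\,d\omega\ge\log|\mathcal S|-C$. Together with (S8),

$$\int\log K_{u_0+2\lambda}(t)\,d\omega(\lambda)\ge\log(c\,\eta^{M\ell}\mathcal N).\tag{S9}$$

*Step 4: averaging over $u_0$.* Put $g(u)=\log(D^2/K_u(t))\ge0$. Equation (S9) states that

$$\int g(u_0+2\lambda)\,d\omega(\lambda)\le g_0:=\log\frac{D^2}{c\,\eta^{M\ell}\mathcal N}=O(\log D).$$

Integrate $u_0$ over $I$ widened by $2a$ on each side. For each $\lambda$, the shifted range contains $I$, so $\int_Ig\le(|I|+4a)g_0$. Since $ag_0=O((\log D)^3/t)=o(1)$, Eq. (S4) follows. ∎

## Supplementary Note 2: Trapped states in a dense gas

Take $\ell=L$ and

$$R=\lceil(4p+2)\log N\rceil,\quad\gamma=R^{-L},\quad\eta=R^{-L-3},\quad\varepsilon=R^{-L-6},\quad\rho=\varepsilon^2 .$$

Let $n$ be hierarchical. We write "polylog" for a fixed power of $\log N$.

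Label the Fock states near $n$ by $n+\delta$, with $\delta$ in the lattice $\mathbb L=\{\delta\in\mathbb Z^L:\sum_r\delta_r=0\}$. Let $P$ project on $\Lambda=\{\delta\in\mathbb L:|\delta|_1\le R\}$. Then $|\Lambda|\le(2R+1)^{L-1}$. All these states are physical, since $n_L\ge N/{\rm polylog}$.

We use the weighted Hilbert norm $\|\phi\|_*=\|e^{|\delta|_1}\phi\|$ on $\ell^2(\mathbb L)$. Operator estimates refer to this norm unless stated otherwise. Note that

$$\|(1-P)\phi\|\le e^{-R}\|\phi\|_* .\tag{S10}$$

*Step 1: removing the large tunneling terms.* For one step of the drive, let

$$\mathcal H=H(u_0,\theta)+\lambda A_n-E_0-\theta\cdot n,\qquad E_0=\frac{u_0}2\sum_rn_r(n_r-1).$$

For a bond $e=(r,s)$, let $S_e$ be the shift of $\mathbb L$ that moves one atom from $s$ to $r$. Then $P\mathcal HP=P(\Omega+V)P+B$, where

$$\Omega=u_0\,n\cdot\delta,\qquad V=\sum_eJ\sqrt{n_rn_s}\,(S_e+S_e^\dagger),\qquad B=B_0+P(\theta\cdot\delta+\lambda|\delta|^2)P .$$

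Here $B_0=PB_0P$ contains $u_0|\delta|^2/2$ and the differences between the true and the frozen tunneling amplitudes. These differences are $O(R\sqrt{n_1/n_L})$. Thus $B_0$ is Hermitian, independent of $(\theta,\lambda)$, and of polylog norm.

The operator $\Omega+V$ is a Wannier-Stark ladder [19]. The shifts commute, and $[\Omega,S_e]=u_0(n_r-n_s)S_e$. Therefore

$$Y=\exp\sum_e\kappa_e(S_e-S_e^\dagger),\qquad\kappa_e=-\frac{J\sqrt{n_rn_s}}{u_0(n_r-n_s)},$$

satisfies $Y^\dagger(\Omega+V)Y=\Omega$ exactly. The hierarchy gives $\kappa_e=O(\varepsilon)$, so $Y^{\pm1}=1+O(\varepsilon)$.

On $\ell^2(\Lambda)$, define $h=\Omega+B'$ with $B'=PY^\dagger BYP$. Its diagonal entries are

$$B'_{\delta\delta}=c_\delta+\theta\cdot\delta+\lambda|\delta|^2+O(\varepsilon R^2),\tag{S11}$$

where $c_\delta=(Y^\dagger B_0Y)_{\delta\delta}$ is real and independent of $(\theta,\lambda)$. In particular, ${\rm Im}\,B'_{\delta\delta}=o(1)$ whenever $\theta$ is within $2\eta$ of a real point and $|\lambda|<2\eta$.

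*Step 2: the evolution is nearly diagonal.* By Eq. (7), the entries of $\Omega$ on $\Lambda$ are separated by at least $N/{\rm polylog}$. Set $\Gamma_{\delta\delta'}=B'_{\delta\delta'}/(\Omega_\delta-\Omega_{\delta'})$ off the diagonal, and $\Gamma_{\delta\delta}=0$. The Hilbert-Schmidt norm gives $\|\Gamma\|_*\le{\rm polylog}/N$.

Let $B'_d$ be the diagonal part of $B'$. Direct multiplication gives

$$(1+\Gamma)h-(\Omega+B'_d)(1+\Gamma)=\Gamma B'-B'_d\Gamma=O({\rm polylog}/N).$$

By Duhamel's formula, for $0\le s\le T$,

$$e^{-ish}=e^{-is(\Omega+B'_d)}+O({\rm polylog}/N).\tag{S12}$$

For the kicks, set $\tilde\Phi_j=PY^\dagger P\Phi_jPYP=P\Phi_jP+O(\varepsilon)$. Combining this with (S11) and (S12),

$$\tilde U:=\prod_j\tilde\Phi_je^{-i\tau_jh_j}={\rm diag}\big(e^{-i(\chi_\delta+\Theta\cdot\delta+\lambda T|\delta|^2)}\big)+O(\varepsilon R^2).\tag{S13}$$

The phases $\chi_\delta$ are real and independent of $(\theta,\lambda)$, and $\tilde U$ is holomorphic.

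*Step 3: comparison with the true evolution.* Let $\iota=PYP$, regarded as a map from $\ell^2(\Lambda)$ into Fock space. Tunneling across the boundary of $\Lambda$ has norm $O(N)$ and acts only where $|\delta|_1\ge R-1$. In the unweighted norm we therefore have

$$\mathcal HPv=P(\Omega+V+B)v+O(Ne^{-R}\|v\|_*).$$

Put $v=Y\phi$, use $(\Omega+V+B)Y=Y(\Omega+Y^\dagger BY)$, and apply (S10). This gives the first of the bounds

$$\|(\mathcal H\iota-\iota h)\phi\|\le CNe^{-R}\|\phi\|_*,\qquad\|(\Phi_j\iota-\iota\tilde\Phi_j)\phi\|\le Ce^{-R}\|\phi\|_* .$$

The second follows in the same way from $\Phi_j\iota\phi=PY(Y^\dagger P\Phi_jPY)\phi$.

For real $\theta$ and ${\rm Im}\,\lambda\le0$, $e^{-is\mathcal H}$ is a contraction. Also, $e^{-ish}$ is bounded in the weighted norm by (S12). Applying Duhamel's formula to each step gives

$$\big\|\big(U_n\iota-e^{-i(TE_0+\Theta\cdot n)}\iota\tilde U\big)\phi\big\|\le CN^{-4p-1}\|\phi\|_* .\tag{S14}$$

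*Step 4: nonresonance.* Call $n$ *good* at a real $\theta_0$ if

$$|e^{-i(\chi_\delta+\Theta_0\cdot\delta)}-e^{-i\chi_0}|\ge\gamma\qquad\text{for all }\delta\in\Lambda\setminus\{0\}.$$

Let $\theta_0$ be uniform on $[-W/2,W/2]^{ML}$ or on $[-W,W]^{ML}$. For $\delta\ne0$, the variable $\Theta_0\cdot\delta$ modulo $2\pi$ has density bounded uniformly in $\delta$. Hence $n$ fails to be good with probability at most $C\gamma|\Lambda|=O(1/R)$. In particular, at some $\theta_0\in[-W/2,W/2]^{ML}$, at least half of the hierarchical states are good.

Let $n$ be good. On the complex domain of radius $2\eta$, the diagonal entries in (S13) move by $O(\eta R^2)=o(\gamma)$, while the entry at $\delta=0$ is constant. The remainder is $O(R^{-L-4})=o(\gamma)$. Perturbation theory for an isolated simple eigenvalue [20] gives a holomorphic eigenvalue $e^{-i(\chi_0+\sigma_n)}$ of $\tilde U$, with eigenvector $\phi$, such that

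$$\sigma_n=O(R^{-L-4})=o(\eta),\qquad\|\phi-|0\rangle\|_*=O(R^{-4}).$$

This is (T1). Equation (S14) gives (T2), with $\psi=\iota\phi/\|\iota\phi\|$ and $\varphi_n=TE_0+\chi_0$.

*Proof of Theorem 1.* The Proposition applies with $\mathcal N\ge c\rho^{L^2}N^{L-1}$. Since $\eta^{-1}$, $\rho^{-1}$ and $\log D$ are polylogarithmic, Eq. (S4) gives Eq. (8). ∎

*Proof of Corollary 2.* Take $u_0=u$, $\theta=\theta_0=\mu$ and $\lambda=0$. Each hierarchical $n$ is good with probability $1-O(1/R)$. In that case $\|\psi-|n\rangle\|=O(R^{-4})$. Moreover, $\|U^t\psi-\zeta_n^t\psi\|=O(t\beta)$ and $|\zeta_n|^t=1+O(t\beta)$. Equation (12) follows. ∎

## Supplementary Note 3: Trapped states in an arbitrarily large lattice

Take the constants

$$R=16p+3,\quad\ell=R+1,\quad\rho=\frac1{8R},\quad\gamma=\frac1{4(2R+1)^\ell},\quad\eta=\min(1,W/4),$$

and set $\theta_0=0$ and $T'=\sum_j\tau'_j$. We require $\tau_*\le1$. If $L\ge L_0=\ell(z+1)$, we can choose $\mathcal X$ to consist of $\ell$ mutually nonadjacent sites. Let $n$ be hierarchical on $\mathcal X$.

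For a Fock state $m$, let $\delta\in\mathbb Z^\ell$ be the restriction of $m-n$ to $\mathcal X$. Let $\Pi_\delta$ project on the block with a given $\delta$, and put $P=\sum_{|\delta|_1\le R}\Pi_\delta$. In the range of $P$, at most $R$ atoms lie outside $\mathcal X$. The block $\delta=0$ contains only $|n\rangle$.

The weighted norm is now $\|\phi\|_*=\|N^{|\delta|_1/4}\phi\|$. For block-diagonal operators it agrees with the ordinary operator norm. All constants below are independent of $L$, $N$ and the step durations.

*Step 1: block diagonalization.* With $\mathcal H$ as in Note 2, write $h=P\mathcal HP=\Omega+V+B$. The three terms are as follows.

- $\Omega=u_0\,n\cdot\delta$ is scalar on each block. By Eq. (7), its values are separated by $cN$.
- $V$ is the tunneling on bonds that touch $\mathcal X$, and it changes $|\delta|_1$ by one. The other end of such a bond holds at most $R$ atoms. Hence $\|V\|\le CN^{1/2}$ and $\|V\|_*\le CN^{3/4}$.
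- $B$ is the remainder. It is block diagonal, vanishes on $|n\rangle$, and contains all dependence on $(\theta,\lambda)$. The bounds on the degree and on the number of outside atoms give $\|B\|\le C$.

Let $\Pi'_\delta$ be the Riesz projection of $\Omega+V$ for a circle of radius $cN/3$ around $\Omega_\delta$. Put $Y=\sum_\delta\Pi'_\delta\Pi_\delta$. The Neumann series for the resolvent gives

$$\|Y-1\|\le CN^{-1/2},\qquad\|Y-1\|_*\le CN^{-1/4}.$$

By construction, $Y^{-1}(\Omega+V)Y=\Omega+B_V$ is block diagonal. Project the identity $(\Omega+V)Y=Y(\Omega+B_V)$ on a block and use $\Pi_\delta V\Pi_\delta=0$. This gives, on that block,

$$B_V=(\Pi_\delta Y\Pi_\delta)^{-1}\,\Pi_\delta V(Y-1)\Pi_\delta=O(1).$$

On $|n\rangle$, $B_V$ is an eigenvalue of the Hermitian operator $\Omega+V$. It is therefore real and independent of $(\theta,\lambda)$.

Since $Y^{-1}BY=B+O(N^{-1/4})$, Duhamel's formula gives, in the weighted norm,

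$$e^{-ish}=e^{-is\Omega}e^{-is(B_V+B)}+O(N^{-1/4}),\qquad0\le s\le1 .\tag{S15}$$

On the range of $P$, each pulse (5) is the product of a constant phase, $e^{-i\tau'_ju'n\cdot\delta}$, and a diagonal factor $1+O(\tau'_j)$ that equals one on $|n\rangle$. Hence

$$\tilde U:=\prod_j\Phi_je^{-i\tau_jh_j}=e^{-i\chi}\,e^{-i\alpha\,n\cdot\delta}Z+O(N^{-1/4}),\qquad\alpha=u_0T+u'T'>0 .\tag{S16}$$

Here $\chi$ is a real constant. The operator $Z$ is block diagonal, with $Z|n\rangle=|n\rangle$ and $\|Z-1\|\le C(T+T')$. Choose $\tau_*$ so small that $\|Z-1\|\le\gamma/4$ and $\alpha R\le\gamma$.

*Step 2: nonresonance.* Let $0<|\delta|_1\le R$. Since $\ell>R$, the vector $\delta$ has both a zero and a nonzero entry. Thus $k=\delta_r-\delta_1\ne0$ for some $r\ge2$, with $|k|\le R$.

Let $n_r$ run through its range in Eq. (6), with $n_1$ compensating. The phase $\alpha\,n\cdot\delta$ advances in steps of size $\alpha|k|\le\gamma$, and winds around the circle a number of times proportional to $N$. For large $N$, the fraction of states with $|e^{-i\alpha n\cdot\delta}-1|<\gamma$ is therefore at most $2\gamma$. Summing over $\delta$, at least half of the hierarchical states avoid all these resonances.

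For such $n$, the leading term of (S16) has the simple eigenvalue $e^{-i\chi}$. On all other blocks, its resolvent is bounded by $4/\gamma$ within distance $\gamma/2$ of this eigenvalue. Consequently $\tilde U$ has a holomorphic eigenvalue $e^{-i(\chi+\sigma_n)}$, with eigenvector $\phi$, such that

$$\sigma_n=O(N^{-1/4}),\qquad\|\phi-|n\rangle\|_*=O(N^{-1/4}).$$

Since $\eta$ is constant, this is (T1).

*Step 3: comparison with the true evolution.* Only the blocks with $|\delta|_1=R$ couple out of the range of $P$. For any $v$ in that range,

$$\|(\mathcal H-h)v\|\le CN^{1/2-R/4}\|v\|_*=CN^{-4p-1/4}\|v\|_* .$$

The true steps are contractions for real $\theta$ and ${\rm Im}\,\lambda\le0$. The truncated steps are bounded in the weighted norm by (S15). Duhamel's formula gives (T2), with $\psi=\phi/\|\phi\|$ and $\varphi_n=TE_0+\chi$.

*Proof of Theorem 2.* The Proposition applies with $\mathcal N\ge cN^{\ell-1}=cN^{16p+3}$. Since $\log D\le N\log L\le2N\log N$, its time window contains $[N^5,N^p]$. This proves Eq. (10). Finally, $t_{\rm H}\ge\mathcal N\ge N^p$ and $\bar K(N^p)>(1+\epsilon_0)2N^p$, so $\bar t_{\rm Th}\ge N^p$. ∎
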